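\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Orth}{\mathrm{O}}

\title[Birational automorphisms of Fano varieties of lines]{Generators and relations for birational automorphisms of Fano varieties of lines on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

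\begin{document}

\begin{abstract}
Each class of cubic scrolls on a smooth cubic fourfold without planes gives a birational involution of the Fano variety of lines. We find all relations among these involutions, for every such cubic. For six families, including the cubic fourfolds with a symplectic involution, we deduce a presentation of the full birational automorphism group of the Fano variety of a very general member $X$. We also show that every cubic whose Fano variety is birational to that of $X$ is itself birational to $X$. Finally, we prove that the two double EPW sextics attached to a cubic scroll are dual.
\end{abstract}

\maketitle

\section{Introduction}

The Fano variety $F$ of lines on a smooth complex cubic fourfold $X$ is a hyperk\"ahler fourfold \cite{BD}. The Torelli theorem describes $\Bir(F)$ as the stabilizer of the movable cone in an arithmetic group. This description gives neither generators nor relations, and it does not say which birational maps come from the geometry of $X$.

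Cubic scrolls are a source of such maps. Hassett and Tschinkel \cite{HT} attached a birational involution of $F$ to a cubic scroll in $X$. Brooke, Frei, Marquand and Qin \cite{BFMQ} identified it with the covering involution of a double EPW sextic. They showed that these involutions generate $\Bir(F)$ when $X$ is very general with one scroll, with a syzygetic pair of scrolls, or with a non-syzygetic pair. In the last case they exhibited relations of length six and left the full set of relations open. They presented their work as a step toward cubics with a symplectic involution, which carry $240$ classes of scrolls \cite{Marquand}.

We first determine the relations for an arbitrary configuration of scrolls. Let $\eta$ be the square of the hyperplane class. If $T\subset X$ is a cubic scroll, then $[T]-\eta$ is orthogonal to $\eta$ and has square $4$. Let $R$ be the set of all integral Hodge classes with these two properties. A \emph{hexagon} is a cyclically ordered sequence $r_1,\dots,r_6$ in $R$ with $r_{j-1}+r_{j+1}=r_j$ for all $j\in\bZ/6$.

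\begin{theorem}\label{thm:A}
Let $X$ be any smooth cubic fourfold containing no plane. Each $r\in R$ determines a birational involution $\iota_r$ of $F$. The group $\Gamma\subset\Bir(F)$ that they generate has the presentation
\[
\Gamma=\bigl\langle\, \iota_r,\ r\in R \;\bigm|\; \iota_r^2=1,\ \ \iota_{r_1}\iota_{r_2}\cdots\iota_{r_6}=1\text{ for every hexagon}\,\bigr\rangle .
\]
\end{theorem}

There is no assumption here on the Picard rank of $F$, and $X$ need not be general in any family.

For a root lattice $Q$, we say that $X$ has \emph{type $Q$} if its lattice of integral Hodge classes of degree four is $\bZ\eta\oplus Q(2)$. Then $R$ is the root system of $Q$, and the hexagons are its subsystems of type $A_2$. The cubics of \cite{BFMQ} have types $A_1$, $2A_1$ and $A_2$. A very general cubic with a symplectic involution has type $E_8$.

\begin{theorem}\label{thm:B}
Let $X$ be a very general cubic fourfold of type $Q$.
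\begin{enumerate}
\item If $Q$ is $A_1$, $2A_1$, $A_2$, $A_3$ or $D_4$, then $\Bir(F)=\Gamma$.
\item If $Q=E_8$, then $\Bir(F)=\Gamma\rtimes\langle\sigma\rangle$, where $\sigma$ is the symplectic involution and $\sigma\iota_r\sigma=\iota_{-r}$. Here $\Gamma$ is generated by $240$ involutions, subject to $1120$ hexagon relations.
\end{enumerate}
\end{theorem}

For a non-syzygetic pair this completes the description in \cite{BFMQ}.

\begin{corollary}\label{cor:genus2}
If $X$ is a very general cubic fourfold containing a non-syzygetic pair of cubic scrolls, then
\[
\Bir(F)\cong\langle a_1,\dots,a_6\mid a_1^2=\dots=a_6^2=a_1a_2\cdots a_6=1\rangle .
\]
The subgroup of symplectic birational automorphisms is the fundamental group of a closed orientable surface of genus two.
\end{corollary}

The same method controls birational maps from $F$ to other Fano varieties of lines. It proves, for the six families above, the conjecture of \cite{BFM} that cubics with birational Fano varieties are birational.

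\begin{theorem}\label{thm:C}
Let $X$ be as in Theorem~\ref{thm:B}, and let $N$ be the number of subsystems of type $A_2$ in $R$. Up to isomorphism, at most $N+1$ smooth cubic fourfolds have a Fano variety of lines birational to $F$. All of them are birational to $X$.
\end{theorem}

Type $A_2$ is due to \cite{BFMQ,BFM}, and we reduce the other types to it. The cubics that occur are specializations of the Gale duals studied by B\"ohning, Graf von Bothmer and Marquand \cite{BGM}. These authors have also counted the Fourier--Mukai partners of cubics with a symplectic involution, and for type $E_8$ Theorem~\ref{thm:C} is close to that work.

Our last result answers the question that ends \cite[Section~3.3]{BFMQ}.

\begin{theorem}\label{thm:D}
Let $X$ be a very general cubic fourfold containing a cubic scroll. The two double EPW sextics birational to $F$ are dual to each other.
\end{theorem}

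The proof of Theorem~\ref{thm:A} removes the peaks of a degree function along a word, as is done for relations in the plane Cremona group \cite{Blanc}. The idea of lowering this degree with the $\iota_r$ comes from \cite{BFMQ}. For $E_8$ we use the covering radius of the lattice, in the spirit of Conway's argument with the Leech lattice \cite{Conway}.

We do not determine $\Bir(F)$ outside the six families, and our results do not address the rationality of $X$. Some restriction in Theorem~\ref{thm:B} is necessary: for an azygetic pair of scrolls, $\Gamma$ has infinite index in $\Bir(F)$ (Proposition~\ref{prop:azygetic}).

\subsection*{Outline}
Section~\ref{sec:prelim} collects the results we use on cubic fourfolds, hyperk\"ahler fourfolds and double EPW sextics. In Section~\ref{sec:one} we construct the involutions $\iota_r$ and prove Theorem~\ref{thm:D}. We prove Theorem~\ref{thm:A} in Section~\ref{sec:relations}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:roots}.

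\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a smooth complex cubic fourfold and $F$ is its Fano variety of lines. We fix notation for their lattices in Section~\ref{subsec:cubic}. The Torelli theorems that we need are stated in Sections~\ref{subsec:HK} and~\ref{subsec:EPW}.

\subsection{Cubic fourfolds and their Fano varieties}\label{subsec:cubic}

Let $A(X)\subset H^4(X,\bZ)$ be the positive definite lattice of Hodge classes. Let $L=\eta^\perp\subset A(X)$, which is an even lattice. Then $R=\{r\in L\mid r\cdot r=4\}$.

\begin{proposition}[{\cite{Voisin}, \cite[Section~4]{Hassett}}]\label{prop:classes}
No class $v\in A(X)$ has $(v\cdot\eta,\,v\cdot v)$ equal to $(0,2)$ or $(1,1)$. If some class has $(v\cdot\eta,\,v\cdot v)=(1,3)$, then $X$ contains a plane.
\end{proposition}

If $r,s\in R$ are distinct, then $r-s$ therefore has square at least $4$. Hence
\begin{equation}\label{eq:products}
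r\cdot s\le 2 .
\end{equation}
In the terminology of \cite{BFMQ}, scrolls of classes $\eta+r$ and $\eta+s$ are syzygetic, azygetic or non-syzygetic when $|r\cdot s|$ is $0$, $1$ or $2$, respectively.

By \cite{BD}, the variety $F$ is of K3$^{[2]}$-type. The Abel--Jacobi map $H^4(X,\bZ)\to H^2(F,\bZ)$ is an isomorphism of Hodge structures up to twist, and it sends $\eta$ to the Pl\"ucker class $g$. We use it to identify the two groups, so that $\NS(F)=A(X)$. The Beauville--Bogomolov--Fujiki form is then
\begin{equation}\label{eq:BBF}
q(v,w)=(v\cdot\eta)(w\cdot\eta)-v\cdot w .
\end{equation}
We write $q(v)=q(v,v)$. In particular
\[
q(ag+y)=6a^2-y\cdot y\quad(y\in L),\qquad q(g,v)=2\,v\cdot\eta .
\]
The discriminant group of $q$ is $\bZ/2$, generated by $g/2$. We write $T(F)$ for the orthogonal complement of $\NS(F)$.

\subsection{Birational maps of hyperk\"ahler fourfolds}\label{subsec:HK}

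The \emph{positive cone} is the component of $\{q>0\}\subset\NS(F)\otimes\bR$ that contains $g$. Any two of its elements pair positively. A birational map between hyperk\"ahler manifolds induces a Hodge isometry on $H^2$ that respects the movable cones. We let $\Bir(F)$ act by push-forward, and we use one symbol for a map and for its action.

\begin{theorem}[{\cite{Markman}; see also \cite[Sections~3 and~4]{Debarre}}]\label{thm:torelli}
The following hold.
\begin{enumerate}
\item The interior of $\Mov(F)$ is the set of $h$ in the positive cone such that $q(h,\delta)>0$ for all $\delta\in\NS(F)$ with $q(\delta)=-2$ and $q(g,\delta)>0$.
\item A Hodge isometry of $H^2(F,\bZ)$ that sends some interior point of $\Mov(F)$ to an interior point is induced by a unique element of $\Bir(F)$.
\end{enumerate}
\end{theorem}

\subsection{Dual double EPW sextics}\label{subsec:EPW}

A Lagrangian subspace $A\subset\bigwedge^3\bC^6$ with no decomposable vectors defines a double EPW sextic. Its \emph{dual} is the double EPW sextic defined by $A^\perp\subset\bigwedge^3(\bC^6)^\vee$. A smooth double EPW sextic is of K3$^{[2]}$-type and has a polarization $u$ of square $2$. Its covering involution fixes $u$ and acts by $-1$ on $u^\perp$.

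Let $\Lambda$ be the abstract lattice $u^\perp$, and let $\Omega$ be its period domain. The isometries of $\Lambda$ that extend to the full lattice fixing $u$ form a subgroup $\widetilde\Orth(\Lambda)$ of index two in $\Orth(\Lambda)$.

\begin{theorem}[O'Grady \cite{OGdual,OGperiods}]\label{thm:OG}
The period map, from the moduli space of Lagrangians with no decomposable vectors to $\Omega/\widetilde\Orth(\Lambda)$, is injective. It transforms $A\mapsto A^\perp$ into the involution induced by the nontrivial element of $\Orth(\Lambda)/\widetilde\Orth(\Lambda)$.
\end{theorem}

\section{The involution attached to one cubic scroll}\label{sec:one}

In Section~\ref{subsec:iota} we construct $\iota_r$ on any cubic fourfold without planes. In Section~\ref{subsec:dual} we compare the double EPW sextics attached to $r$ and $-r$.

\subsection{Construction of the involution}\label{subsec:iota}

For $r\in R$ put $u_r=g+r$. Then $q(u_r)=2$ and $q(u_r,g)=6$.

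\begin{proposition}\label{prop:iota}
Suppose that $X$ contains no plane, and let $r\in R$. There is a unique $\iota_r\in\Bir(F)$ that acts on $H^2(F,\bZ)$ by
\[
\iota_r(v)=-v+q(v,u_r)\,u_r .
\]
It is an antisymplectic involution.
\end{proposition}

\begin{proof}
The formula defines a Hodge isometry of order two, which fixes $u_r$ and acts by $-1$ on $H^{2,0}(F)$. By Theorem~\ref{thm:torelli}, it is enough to show that $u_r$ lies in the interior of $\Mov(F)$.

Suppose that it does not. Then there is $\delta\in\NS(F)$ with
\[
q(\delta)=-2,\qquad q(\delta,g)=2k>0,\qquad q(\delta,u_r)\le0,
\]
where $k=\delta\cdot\eta$ is an integer. Write $\delta=\frac k3g+\delta_0$ with $\delta_0\in L\otimes\bQ$. Then $\delta_0\cdot\delta_0=2+\frac23k^2$, and the integer $m=\delta_0\cdot r=-q(\delta,r)$ satisfies $m\ge 2k$. The Cauchy--Schwarz inequality gives
\[
4k^2\le m^2\le 8+\tfrac83k^2,
\]
so $k\le2$.

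If $k=1$, then $\delta\cdot\delta=3$ by \eqref{eq:BBF}, and $X$ contains a plane by Proposition~\ref{prop:classes}. If $k=2$, then $m=4$, so $q(\delta,u_r)=0$. The class $v=u_r-\delta$ then has $q(v)=0$ and $v\cdot\eta=1$. Thus $v\cdot v=1$, which Proposition~\ref{prop:classes} excludes.
\end{proof}

We will measure a class $h$ by its \emph{degree} $q(h,g)$. Put $n_r=2g+3r$. Then
\begin{equation}\label{eq:degree}
\iota_r(g)=5g+6r=g+2n_r,\qquad q(\iota_rh,g)=q(h,\iota_rg)=q(h,g)+2q(h,n_r).
\end{equation}

\subsection{Duality of the two double EPW sextics}\label{subsec:dual}

Let $X$ be very general among cubics containing a cubic scroll $T$. Then $R=\{\pm r\}$ with $r=[T]-\eta$. By \cite[Section~3]{BFMQ}, the two Mukai flops $F_+$ and $F_-$ of $F$ are double EPW sextics. Under the identifications $H^2(F_\pm,\bZ)=H^2(F,\bZ)$, their polarizations are $u_{\pm r}$. Their covering involutions are therefore $\iota_{\pm r}$. Both come from smooth Gushel--Mukai fourfolds, so their Lagrangians have no decomposable vectors \cite{DK}.

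The proof below uses the reflection in a class of square $-4$. Reflections of this kind also describe EPW duality in \cite{OGdual,KK}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Consider the Hodge isometry
\[
\psi(v)=v+\tfrac12q(v,r)\,r
\]
of $H^2(F,\bQ)$. It is an involution and exchanges $u_r$ with $u_{-r}$. If $v$ is integral and orthogonal to $u_{\pm r}$, then $q(v,r)=\mp q(v,g)$ is even, so $\psi(v)$ is integral. Hence $\psi$ restricts to an integral Hodge isometry $u_r^\perp\to u_{-r}^\perp$.

On the other hand, $r$ is a primitive vector of the unimodular lattice $H^4(X,\bZ)$. So there is an integral class $v$ with $q(v,r)=-v\cdot r=1$, and $\psi(v)$ is not integral. Thus the isometry $u_r^\perp\to u_{-r}^\perp$ does not extend to an isometry of $H^2(F,\bZ)$ sending $u_r$ to $u_{-r}$.

After a choice of markings, the periods of $F_+$ and $F_-$ therefore differ by an element of $\Orth(\Lambda)\setminus\widetilde\Orth(\Lambda)$. The result follows from Theorem~\ref{thm:OG}.
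\end{proof}

\begin{remark}
As noted in \cite[Section~3.3]{BFMQ}, this says that the Gushel--Mukai fourfolds obtained from $T$ and from the residual scroll are dual in the sense of \cite{DK}.
\end{remark}

\section{An arbitrary configuration of cubic scrolls}\label{sec:relations}

In this section $X$ is any smooth cubic fourfold without planes. Let $\widetilde\Gamma$ be the abstract group with generators $t_r$ for $r\in R$, and with relations $t_r^2=1$ and $t_{r_1}\cdots t_{r_6}=1$ for every hexagon. We prove the following sharper form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:relations}
The assignment $t_r\mapsto\iota_r$ defines an isomorphism $\widetilde\Gamma\to\Gamma$. If $\gamma\in\Gamma$ is not the identity, then $q(\gamma g,n_r)<0$ for some $r\in R$. In particular $\gamma g\ne g$.
\end{theorem}

We verify the hexagon relations in Section~\ref{subsec:hexagon}. In Section~\ref{subsec:peaks} we show that they imply all the others. Section~\ref{subsec:azygetic} treats azygetic pairs.

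\subsection{The hexagon relations}\label{subsec:hexagon}

Consecutive members of a hexagon have product $2$. Conversely, if $r,s\in R$ and $r\cdot s=2$, then $r,\,s,\,s-r,\,-r,\,-s,\,r-s$ is a hexagon.

Fix a hexagon, and index it periodically as $(r_j)_{j\in\bZ}$. For $j\ge0$ put $\gamma_j=\iota_{r_1}\cdots\iota_{r_j}$, so that $\gamma_0=1$, and put $\gamma_{-1}=\iota_{r_0}$. Define
\begin{equation}\label{eq:centers}
g_j=\gamma_jg,\qquad c_j=3g+2(r_j+r_{j+1}),\qquad v_j=g_j-3c_0 .
\end{equation}
We call the classes $c_j$ the \emph{centers} of the hexagon. They satisfy $q(c_j)=6$.

\begin{lemma}\label{lem:hexagon}
For all $j\ge0$ we have $\iota_{r_j}c_j=c_{j-1}$ and $v_{j-1}+v_{j+1}=v_j$. Moreover $\gamma_6=1$.
\end{lemma}

\begin{proof}
Since $q(c_j,u_{r_j})=18-2(4+2)=6$, we have
\[
\iota_{r_j}c_j=-c_j+6(g+r_j)=3g+4r_j-2r_{j+1}=c_{j-1}.
\]
Hence $\gamma_jc_j=c_0$. We also have $\gamma_{j-1}=\gamma_j\iota_{r_j}$ and $\gamma_{j+1}=\gamma_j\iota_{r_{j+1}}$. By \eqref{eq:degree},
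\[
g_{j-1}+g_{j+1}-g_j=\gamma_j(9g+6r_j+6r_{j+1})=3\gamma_jc_j=3c_0 ,
\]
which is the recursion for the $v_j$.

The recursion gives $v_{j+3}=-v_j$, so $g_{j+6}=g_j$. As $\gamma_{j+6}=\gamma_6\gamma_j$, the isometry $\gamma_6$ fixes $g_{-1}$, $g_0$ and $g_1$. These three classes span the nondegenerate subspace $\langle g,r_0,r_1\rangle\otimes\bQ$. Each $\iota_{r_j}$ acts by $-1$ on its orthogonal complement, so $\gamma_6$ acts trivially there too. By Theorem~\ref{thm:torelli}(2), $\gamma_6=1$ in $\Bir(F)$.
\end{proof}

Thus $t_r\mapsto\iota_r$ defines a surjective homomorphism $\widetilde\Gamma\to\Gamma$.

\subsection{Removing peaks}\label{subsec:peaks}

The key point is that two distinct involutions which both fail to raise the degree of a class must be consecutive in a hexagon.

\begin{lemma}\label{lem:two}
Let $h$ lie in the positive cone, and let $r,s\in R$ be distinct. If $q(h,n_r)\le0$ and $q(h,n_s)\le0$, then $r\cdot s=2$.
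\end{lemma}

\begin{proof}
We have $q(n_r+n_s)=24-18\,r\cdot s$ and $q(n_r+n_s,g)=24$. If $r\cdot s\le1$, then $n_r+n_s$ lies in the positive cone and pairs positively with $h$. So $r\cdot s\ge2$, and we conclude by \eqref{eq:products}.
\end{proof}

To a word $w=t_{s_1}\cdots t_{s_k}$ we attach the positive integers
\[
d_i=q(g,\iota_{s_1}\cdots\iota_{s_i}g),\qquad 0\le i\le k.
\]
A \emph{peak} of $w$ is an index $i$ with $0<i<k$ and $d_{i-1}<d_i\ge d_{i+1}$.

\begin{proposition}\label{prop:peaks}
Every element of $\widetilde\Gamma$ is represented by a word with $d_0<d_1<\dots<d_k$.
\end{proposition}

\begin{proof}
Among the words that represent the given element, choose one minimizing $\sum_i4^{d_i}$. We claim that it has no peak.

Suppose that $i$ is a peak. Put $r=s_i$, $s=s_{i+1}$, $\gamma=\iota_{s_1}\cdots\iota_{s_i}$ and $h=\gamma^{-1}g$. Then
\[
d_{i-1}=q(h,\iota_rg),\qquad d_i=q(h,g),\qquad d_{i+1}=q(h,\iota_sg).
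\]
If $r=s$, then cancelling $t_rt_s$ deletes two terms of the sum, contrary to minimality. So $r\ne s$. By \eqref{eq:degree} and Lemma~\ref{lem:two}, we have $r\cdot s=2$.

Take the hexagon with $r_0=r$ and $r_1=s$, and use the notation \eqref{eq:centers}. Its relation gives
\[
t_rt_s=t_{r_5}t_{r_4}t_{r_3}t_{r_2}
\]
in $\widetilde\Gamma$, and we make this substitution in the word. Since $\iota_r=\gamma_5$ by Lemma~\ref{lem:hexagon}, the three new partial products are $\gamma\gamma_4$, $\gamma\gamma_3$ and $\gamma\gamma_2$. So the term $d_i=q(h,g_0)$ is replaced by $q(h,g_4)$, $q(h,g_3)$ and $q(h,g_2)$. The other terms are unchanged.

Let $e_j=q(h,v_j)$, which differs from $q(h,g_j)$ by a constant independent of $j$. The peak condition reads $e_{-1}<e_0\ge e_1$, and Lemma~\ref{lem:hexagon} gives $e_{-1}+e_1=e_0$. It follows that $e_1>0$, $e_{-1}\ge0$ and $e_0>0$. Therefore
\[
e_2=-e_{-1},\qquad e_3=-e_0,\qquad e_4=-e_1
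\]
are all smaller than $e_0$. Each new term is then at most $d_i-1$. As $3\cdot4^{d_i-1}<4^{d_i}$, this contradicts minimality and proves the claim.

If the word is nonempty, then $d_0=6<30=d_1$. Since there is no peak, the whole sequence is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
Let $w\ne1$ be an element of $\widetilde\Gamma$, with image $\gamma\in\Gamma$. Represent $w^{-1}$ by a word $t_{s_1}\cdots t_{s_k}$ as in Proposition~\ref{prop:peaks}. Then $k\ge1$, and
\[
2q(\gamma g,n_{s_k})=q(\gamma g,\iota_{s_k}g)-q(\gamma g,g)=d_{k-1}-d_k<0 .
\]
Since $q(g,n_{s_k})=12$, we get $\gamma g\ne g$. In particular $\gamma\ne1$, so the surjection $\widetilde\Gamma\to\Gamma$ is injective.
\end{proof}

\subsection{An azygetic pair of cubic scrolls}\label{subsec:azygetic}

This is the third type of pair in \cite[Section~2.2]{BFMQ}, and it is not treated there. It behaves differently from the other two.

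\begin{proposition}\label{prop:azygetic}
Suppose that $A(X)=\bZ\eta\oplus\bZ r\oplus\bZ s$, where $r,s\in R$ and $r\cdot s=1$. Then $\Gamma$ is a free product of four groups of order two, and it has infinite index in $\Bir(F)$.
\end{proposition}

\begin{proof}
For every $v\in A(X)$ the number $v\cdot\eta$ is divisible by $3$, so $X$ contains no plane. We have $R=\{\pm r,\pm s\}$, which contains no hexagon. Theorem~\ref{thm:A} gives the first assertion.

A class $ag+br+cs$ with $q=-2$ would satisfy
\[
3a^2+1=2b^2+bc+2c^2\equiv2(b+c)^2\pmod3,
\]
which is impossible. So the interior of $\Mov(F)$ is the whole positive cone. An isometry of $\NS(F)$ that acts trivially on the discriminant group extends to $H^2(F,\bZ)$ by the identity on $T(F)$. By Theorem~\ref{thm:torelli}, the image of $\Bir(F)$ in $\Orth(\NS(F))$ therefore has finite index. It is thus a lattice in the isometry group of the hyperbolic plane. For any subgroup of finite index, the orbit of $g$ accumulates at every isotropic ray.

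The class $e=g+r-s$ is isotropic, and $q(e,n_p)\ge3$ for all $p\in R$. Classes close to the ray of $e$ also pair positively with every $n_p$. By Theorem~\ref{thm:relations}, the orbit $\Gamma g$ does not accumulate at this ray.
\end{proof}

\section{A root system of cubic scrolls}\label{sec:roots}

In this section $X$ has type $Q$, where
\begin{equation}\label{eq:list}
Q\in\{A_1,\ 2A_1,\ A_2,\ A_3,\ D_4,\ E_8\}.
\end{equation}
We assume that $X$ is \emph{very general}, meaning that the only Hodge isometries of $T(F)$ are $\pm1$. Since $v\cdot\eta$ is divisible by $3$ for all $v\in A(X)$, the cubic contains no plane.

By \cite{Marquand}, a very general cubic with a symplectic involution $\sigma$ has type $E_8$, and $\sigma$ acts by $-1$ on $L$. The other lattices in \eqref{eq:list} embed primitively in $E_8$. So cubics of the other types exist, as deformations of these.

We write $(x,y)=\frac12\,x\cdot y$ for the form on $Q$, and $|x|^2=(x,x)$. Thus $q(ag+y)=6a^2-2|y|^2$, and $R$ is the set of roots of $Q$. Let
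\[
Z=\{z\in Q\mid |z|^2=4\}.
\]
For $z\in Z$ the class $g+z$ has square $-2$.

Section~\ref{subsec:polytope} contains two lemmas on the lattices \eqref{eq:list}. We apply them to the movable cone in Section~\ref{subsec:orbits}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{subsec:bir} and~\ref{subsec:partners}.

\subsection{A polytope in $Q\otimes\bR$}\label{subsec:polytope}

Define
\[
\Pi=\{x\in Q\otimes\bR\mid (x,r)\le2\text{ for all }r\in R,\ \ (x,z)\le3\text{ for all }z\in Z\}.
\]
The first inequalities say that no $\iota_r$ lowers the degree of $g+x$. The others say that $q(g+x,g+z)\ge0$.

\begin{lemma}\label{lem:ball}
Every $x\in\Pi$ satisfies $|x|^2\le3$.
\end{lemma}

\begin{proof}
For $A_1$, the polytope $\Pi$ is the segment with endpoints $\pm r$. For $A_2$, it is the polygon with vertices $\frac23(r+s)$, where $r,s\in R$ and $(r,s)=1$. In both cases $|x|^2\le\frac83$.

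Next let $Q=D_n$ with $n\in\{2,3,4\}$, so that $D_2=2A_1$ and $D_3=A_3$. We use the standard coordinates and put $x_i=0$ for $i>n$. After a signed permutation we may assume that $x_1\ge x_2\ge x_3\ge x_4\ge0$. Then
\[
x_1+x_2\le2,\qquad 2x_1\le3,\qquad x_1+x_2+x_3+x_4\le3 .
\]
For $n=4$ the last inequality comes from $z=(1,1,1,1)$. For $n\le3$ it follows from the first, because $x_3\le x_2\le1$. Hence $|x|^2\le x_1^2+x_2(3-x_1)$. If $x_1\le1$, this is at most $3x_1\le3$. If $1\le x_1\le\frac32$, it is at most
\[
x_1^2+(2-x_1)(3-x_1)=3+(x_1-1)(2x_1-3)\le3 .
\]

Finally let $Q=E_8$. Its covering radius is $1$, and each of its vectors of norm $6$ is a sum of two roots \cite[Chapter~4]{CS}. Suppose that $\Pi$ contains a point of norm greater than $3$. Rescaling it, we obtain a point $x$ with $|x|^2=3$ that satisfies all the defining inequalities of $\Pi$ strictly. Choose $w\in E_8$ with $|x-w|\le1$. Then
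\[
(x,w)\ge1+\tfrac12|w|^2\qquad\text{and}\qquad 0<|w|^2\le(1+\sqrt3)^2<8 .
\]
If $|w|^2=2$, then $(x,w)\ge2$. If $|w|^2=4$, then $(x,w)\ge3$. If $|w|^2=6$, then $(x,w)\ge4$, so $(x,r)\ge2$ for some root $r$. Each case contradicts the strict inequalities.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $a$ be a positive odd integer. Let $y\in Q$ satisfy $|y|^2=\frac34(a^2-1)$ and $2y/a\in\Pi$. Then either $a=1$ and $y=0$, or $a=3$ and $y=r+s$ for two roots with $(r,s)=1$.
\end{lemma}

\begin{proof}
By integrality, and because $a$ is odd, we have
\begin{equation}\label{eq:slack}
(y,r)\le a\quad(r\in R),\qquad (y,z)\le\tfrac12(3a-1)\quad(z\in Z).
\end{equation}
Call a root $r$ \emph{tight} if $(y,r)=a$. Two distinct tight roots $r,s$ have $(r,s)=1$. Otherwise $r+s$ would lie in $\{0\}\cup R\cup Z$ and have product $2a$ with $y$, contrary to \eqref{eq:slack}. The sum of three distinct tight roots would have norm $12$ and product $3a$ with $y$, which forces $|y|^2\ge\frac34a^2$. So there are at most two tight roots.

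Write $y=y_0+y'$, where $y_0$ is the orthogonal projection of $y$ to the span of the tight roots. Then $|y_0|^2$ equals $0$, $\frac12a^2$ or $\frac23a^2$, according as there are zero, one or two of them.

We claim that $|y'|^2<2$. We may assume that $y'\ne0$. Put $y^+=y+y'/(4|y'|)$. Then $(y^+,r)=a$ for the tight roots, and $(y^+,r)\le a-1+\frac{\sqrt2}4$ for the other roots. For $z\in Z$ we have $(y^+,z)\le\frac12(3a-1)+\frac12$. Thus $2y^+/a\in\Pi$, and Lemma~\ref{lem:ball} gives
\[
|y|^2+\tfrac12|y'|+\tfrac1{16}=|y^+|^2\le\tfrac34a^2=|y|^2+\tfrac34 .
\]
Hence $|y'|\le\frac{11}8$, which proves the claim.

If there is at most one tight root, then $|y'|^2\ge\frac14(a^2-3)$, so $a\le3$. If there are two tight roots $r$ and $s$, then $|y'|^2=\frac1{12}(a^2-9)$, so $a\le5$. Suppose that $a=5$. Then $|y|^2=18$, and $z=y-r-s$ has norm $18-20+6=4$. But $(y,z)=8$, which contradicts \eqref{eq:slack}.

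So $a\in\{1,3\}$. If $a=3$, then $|y|^2=6$. The lattices $A_1$ and $2A_1$ have no vectors of norm $6$. In the other four lattices, every such vector is a sum of two roots with product $1$.
\end{proof}

\subsection{Orbits of $\Gamma$ in the movable cone}\label{subsec:orbits}

We call $h\in\NS(F)\cap\Mov(F)$ a \emph{Pl\"ucker-type class} if $q(h)=6$ and $q(h,v)$ is even for all $v\in H^2(F,\bZ)$. Given a birational map from $F$ to a Fano variety of lines, the pullback of the Pl\"ucker class is of this kind.

\begin{proposition}\label{prop:orbits}
Every Pl\"ucker-type class lies in the $\Gamma$-orbit of $g$ or of a center of a hexagon. There are at most $N+1$ such orbits, where $N$ is the number of subsystems of type $A_2$ in $R$.
\end{proposition}

\begin{proof}
Let $h$ be a Pl\"ucker-type class of minimal degree in its $\Gamma$-orbit. Both $h/2$ and $g/2$ generate the discriminant group of $H^2(F,\bZ)$. So $h\equiv g$ modulo $2\NS(F)$, and we can write $h=ag+2y$ with $a$ positive and odd and $y\in Q$. The equation $q(h)=6$ reads $|y|^2=\frac34(a^2-1)$.

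By minimality and \eqref{eq:degree}, we have $0\le q(h,n_r)=12a-12(y,r)$ for all $r\in R$. Since $h$ is movable, we have $0\le q(h,g+z)=6a-4(y,z)$ for all $z\in Z$. Thus $2y/a\in\Pi$. By Lemma~\ref{lem:integral}, either $h=g$, or $h=3g+2(r+s)$ is a center of a hexagon. The six centers of a hexagon lie in one $\Gamma$-orbit by Lemma~\ref{lem:hexagon}.
\end{proof}

\subsection{The group $\Bir(F)$}\label{subsec:bir}

We need a congruence to separate $g$ from the centers.

\begin{lemma}\label{lem:mod3}
If $\varphi\in\Bir(F)$ acts on $T(F)$ by $\varepsilon\in\{\pm1\}$, then $\varphi g\equiv\varepsilon g$ modulo $3\NS(F)$.
\end{lemma}

\begin{proof}
The lattice $A(X)=\bZ\eta\oplus L$ is primitive in the unimodular lattice $H^4(X,\bZ)$. So there is an integral class $v$ with $v\cdot\eta=1$ and $v\cdot L=0$. In $H^2(F,\bZ)$ it has the form $v=\frac13(g+t)$ with $t\in T(F)$. Then $\varphi v-\varepsilon v=\frac13(\varphi g-\varepsilon g)$ is an integral class.
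\end{proof}

\begin{lemma}\label{lem:stab}
The stabilizer of $g$ in $\Bir(F)$ is trivial if $Q\ne E_8$, and it is $\langle\sigma\rangle$ if $Q=E_8$.
\end{lemma}

\begin{proof}
Suppose that $\varphi g=g$. By Lemma~\ref{lem:mod3}, the map $\varphi$ is the identity on $T(F)$, hence on $L^\perp$. So $\varphi$ is determined by its restriction $w$ to $L$. By \eqref{eq:BBF} it preserves the unimodular intersection form, so $w$ acts trivially on the discriminant group of $L=Q(2)$. This means that
\[
x-wx\in2Q\qquad\text{for all }x\in Q^\vee .
\]
Since $w$ has finite order and is congruent to the identity modulo $2$, Minkowski's lemma gives $w^2=1$. The projector $\frac12(1-w)$ preserves $Q$, so $Q$ is the orthogonal sum of the eigenlattices $Q_+$ and $Q_-$. For $x\in Q_-^\vee$ we have $x=\frac12(x-wx)\in Q$. Thus $Q_-$ is even and unimodular, and its rank is divisible by $8$. Either $w=1$, or $Q=E_8$ and $w=-1$. In the second case $\varphi=\sigma$.
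\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\varphi\in\Bir(F)$. By Proposition~\ref{prop:orbits}, there is $\gamma\in\Gamma$ such that $\gamma\varphi g$ is $g$ or a center $3g+2(r+s)$. By Lemma~\ref{lem:mod3}, the coefficient of $g$ in $\gamma\varphi g$ is prime to $3$. So $\gamma\varphi g=g$, and Lemma~\ref{lem:stab} proves (1).

For $Q=E_8$, we obtain $\Bir(F)=\Gamma\cdot\langle\sigma\rangle$. Since $\sigma u_r=u_{-r}$, we have $\sigma\iota_r\sigma=\iota_{-r}$. Theorem~\ref{thm:relations} shows that $\sigma\notin\Gamma$. Finally, $E_8$ has $240$ roots, and each has product $1$ with $56$ others. So there are $240\cdot56/12=1120$ subsystems of type $A_2$. Changing the starting point or the orientation of a hexagon gives an equivalent relation, so one relation for each subsystem suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus2}]
Here $Q=A_2$, and $R$ is a single hexagon. Theorems~\ref{thm:A} and~\ref{thm:B} give the presentation. It is that of the orbifold fundamental group of a sphere with six cone points of order two. Each generator is antisymplectic. So the symplectic subgroup corresponds to the double cover branched at all six points, which is a closed orientable surface of genus two.
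\end{proof}

\subsection{Cubic fourfolds with birational Fano varieties}\label{subsec:partners}

We use two known results.

\begin{theorem}[{\cite[Section~5]{BFMQ}, \cite[Theorem~3.1]{BFM}}]\label{thm:BFM}
Let $X$ be very general of type $A_2$. Each center of the hexagon is the pullback of the Pl\"ucker class under a birational map $F\dashrightarrow F(X')$, where $X'$ is a smooth cubic fourfold birational to $X$.
\end{theorem}

The second result is that birational equivalence specializes in smooth projective families \cite{KT}. Birational maps of bounded degree are parametrized by schemes of finite type. It follows that the pairs of birational smooth cubic fourfolds form a countable union of Zariski closed subsets in the space of all pairs of smooth cubics.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X'$ be a smooth cubic fourfold, and let $\varphi\colon F\dashrightarrow F(X')$ be birational. Let $h$ be the pullback of the Pl\"ucker class of $F(X')$. By \eqref{eq:BBF} and the Torelli theorem for cubic fourfolds \cite{Voisin}, the pair $(H^2(F,\bZ),h)$ determines $X'$ up to isomorphism. So $X'$ depends only on the $\Gamma$-orbit of $h$, and Proposition~\ref{prop:orbits} gives the bound $N+1$.

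After composing $\varphi$ with an element of $\Gamma$, we may assume that $h=g$, or that $h=3g+2(r+s)$ with $(r,s)=1$. In the first case $X'\cong X$.

In the second case, let $\{X_b\}_{b\in B}$ be the local family of all deformations of $X$ on which $r$ and $s$ remain Hodge classes. Here $B$ is a small ball. The class $h$ remains a Hodge class along $B$. By the local Torelli theorem, after shrinking $B$ there is a deformation $\{X'_b\}_{b\in B}$ of $X'$ such that
\[
\varphi^*\colon H^2(F(X'_b),\bZ)\to H^2(F(X_b),\bZ)
\]
is a Hodge isometry for every $b$.

The roots $r$ and $s$ span a primitive sublattice of $Q$. So for very general $b$, the cubic $X_b$ is very general of type $A_2$. By the Torelli theorem, $X'_b$ is then the cubic of Theorem~\ref{thm:BFM}, and so it is birational to $X_b$. By Baire's theorem, one of the countably many closed sets of birational pairs contains $(X_b,X'_b)$ for every $b\in B$. In particular $X$ and $X'$ are birational.
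\end{proof}

\end{document}
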